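# Sets Avoiding a Long Non-Convex Cycle-Governing Equation Have Size $q^{o(1)}$

Claude

*Autonomous unpublished manuscript*

**Abstract** — The cycles of an array code of modulus $q$ are governed by linear equations whose coefficients sum to zero. A class of cycles can be eliminated by retaining only block-columns whose labels avoid the corresponding equation. If the equation is convex, Behrend's construction retains $q^{1-o(1)}$ block-columns, even when the coefficients are as large as $q^{o(1)}$. Ruzsa asked whether every equation of genus one behaves in this way. We show that the answer is negative once the length of the equation is allowed to be polylogarithmic in $q$. If each coefficient occurs at least $k\ge(\log q)^4$ times, then a solution-free set has at most $q^{O(\log\log\log q/\log k)}$ elements. For the equation $(k+1)(x_1+\dots+x_k)=k(y_1+\dots+y_{k+1})$, a binary digit construction matches the exponent up to the factor $\log\log\log q$. The question for a fixed equation remains open.

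## I. Introduction

Array codes [1] are low-density parity-check codes built from $q\times q$ circulant permutation matrices. Milenkovic, Kashyap and Leyba [2] removed cycles from these codes by deleting block-columns. The labels of the retained block-columns must avoid solutions to certain equations $\sum c_iu_i\equiv0 \pmod q$ with $\sum c_i=0$. The rate of the shortened code is thus determined by the size of a largest solution-free set, and [2] singles out the growth of this size as a problem of interest.

The large solution-free sets in [2, Theorem 12] come from Behrend's construction [3]. It applies only to *convex* equations, in which one coefficient differs in sign from all the others. Many cycle-governing equations are not convex, an example from [2] being $3i-2j-2k+l=0$.

Ruzsa [4] showed that if the coefficients can be split into $g$ groups with sum zero, then a subset of $[1,N]$ with only trivial solutions has $O(N^{1/g})$ elements. This leaves the equations of *genus one*, which admit no such splitting with $g\geq 2$. Ruzsa asked whether all of these have solution-free sets of size $N^{1-o(1)}$; see also [5]. For the example above, the best known sets have about $N^{0.56}$ elements [6]. The known upper bounds in genus one, such as those of [7]–[9], have the form $N\exp(-(\log N)^c)$ with $c<1$, and are not specific to non-convex equations.

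In this paper, we show that convex and non-convex equations behave in opposite ways when the equation is long. Our main example is

$$E_k:\qquad (k+1)(x_1+\dots+x_k)=k(y_1+\dots+y_{k+1}),$$

which has genus one. For $k=\lceil(\log q)^4\rceil$, we prove that the largest solution-free subset of $\mathbb Z_q$ has size between

$$q^{c/\log\log q}\qquad\text{and}\qquad q^{C\log\log\log q/\log\log q}.$$

In contrast, a set of size $q^{1-o(1)}$ avoids all convex equations with coefficients of the same size. We know of no earlier power saving for a genus-one equation whose length and coefficients are polylogarithmic.

Our approach is to lift a solution-free set to a lattice of higher dimension, and to study the convex hull of the lifted set. The closest earlier work is that of Pham and Zakharov [10] on non-averaging sets, which also combines such a lifting with convexity. It builds on the work of Szemerédi and Vu [11] and of Conlon, Fox and Pham [12] on sumsets and subset sums. Those results concern polynomially many summands and bounded dimension. Here there are only polylogarithmically many summands, and the dimension can be of order $\log q/\log\log q$. To handle this, we choose the lifting that maximizes a potential involving size, volume and dimension. We then apply a Fourier estimate in the spirit of Halász [13], a Shapley–Folkman rounding [14], and the subspace flatness theorem of Reis and Rothvoss [15].

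We stress that $k$ grows with $q$. We do not settle Ruzsa's question for any fixed equation.

Section II provides the definitions and identifies the cycles governed by $E_k$. Section III states the upper and lower bounds. The main theorem is proved in Section IV, and Section V contains concluding remarks. Proofs of the lower bounds and of some facts about lattice polytopes are given in the Appendix.

## II. Array Codes and Cycle-Governing Equations

Let $q$ be an odd prime, and let $P$ be the $q\times q$ cyclic shift matrix. The proper array code of column-weight $r$ has a parity-check matrix with blocks $P^{ij}$, where $0\le i<r$ and $0\le j<q$. Consider a closed path in this matrix that uses block-column $j_h$ to pass from block-row $i_{h-1}$ to block-row $i_h$, for $h=1,\dots,\ell$, with $i_0=i_\ell$. By [2, Section II], the path yields a cycle in the Tanner graph precisely when

$$\sum_{h=1}^{\ell}(i_h-i_{h-1})\,j_h\equiv0\pmod q. \tag{1}$$

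We use the following terminology for an equation $E:\sum c_iu_i=0$ with nonzero integer coefficients that sum to zero.

- The *weight* of $E$ is the sum of its positive coefficients.
- $E$ is *convex* if it has only one positive or only one negative coefficient.
- $E$ has *genus one* if no proper non-empty subfamily of its coefficients sums to zero.
- A solution is *non-constant* if the $u_i$ are not all equal. In genus one, these are exactly the nontrivial solutions in the sense of [4].
- $s(q;E)$ is the size of a largest subset of $[0,q-1]$ containing no non-constant solution to $E$ modulo $q$. In genus one, this is the quantity $s(q;\Omega)$ of [2], with $\Omega$ consisting of $E$ and the equations obtained from it by identifying variables.

All logarithms are natural, and $\|t\|$ is the distance from $t$ to the nearest integer.

If the block-row indices of a path increase until a single return step, then (1) is convex. Now take $r=2k+1$, and let $i_h$ be the residue of $h(k+1)$ modulo $2k+1$. This path meets every block-row once. It makes $k$ steps of size $k+1$ and $k+1$ steps of size $-k$, so it is governed by $E_k$.

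The equation $E_k$ has weight $k(k+1)$. It has genus one, because the only solutions of $(k+1)a=kb$ with $0\le a\le k$ and $0\le b\le k+1$ are $(0,0)$ and $(k,k+1)$.

## III. Avoiding Solutions to Cycle-Governing Equations

### A. Upper bounds

A solution to $E_k$ expresses one number as an average in two different ways. This suggests the following definition.

**Definition 1.** A *$k$-center* of a set $B\subset\mathbb Z^d$ is a point $t\in\mathbb Z^d$ such that, for every integer $M\ge k$, the point $Mt$ is a sum of $M$ elements of $B$ that are not all equal. Elements may be repeated.

Our main result is that fairly sparse sets of integers have centers.

**Theorem 1.** *There are absolute constants $C$ and $N_0$ with the following property. Let $N\ge N_0$ and $(\log N)^4\le k\le N$, and put $n=\log N/\log k$. Then every set $A\subset[0,N-1]$ of integers with*

$$|A|>\big(C\log^3(20n)\big)^{9n}$$

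*has a $k$-center.*

We postpone the proof to Section IV, and first draw two consequences.

**Corollary 2.** *Let $q\ge N_0$ and $(\log q)^4\le k\le q$, and put $n=\log q/\log k$. If each coefficient of $E$ occurs at least $k$ times, then*

$$s(q;E)\le\big(C\log^3(20n)\big)^{9n}\le q^{O(\log\log\log q/\log k)}.$$

*Proof.* Let the distinct coefficients be $a_l$, with multiplicities $m_l\ge k$, so that $\sum a_lm_l=0$. A set exceeding the first bound has a $k$-center $t$. For each $l$, assign to the variables with coefficient $a_l$ elements of the set that sum to $m_lt$ and are not all equal. This is a non-constant solution over $\mathbb Z$, and hence modulo $q$. The second inequality follows from $n\le\log q$. ∎

The bound does not depend on the size of the coefficients. It also yields an estimate for shorter equations.

**Corollary 3.** *There is a constant $k_0$ such that, if $k_0\le k\le(\log q)^4$ and each coefficient of $E$ occurs at least $k$ times, then $s(q;E)\le q\exp(-k^{1/4}/2)$.*

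*Proof.* Put $N=\lfloor\exp(k^{1/4})\rfloor\le q$, and cover $[0,q-1]$ by at most $2q/N$ intervals of $N$ integers. For large $k$, Theorem 1 and the argument above show that a solution-free set has at most $N^{1/4}$ elements in each interval. ∎

### B. Lower bounds

The following bounds are standard, and we include them for comparison. Part (a) is the usual binary digit construction. Part (b) is Behrend's construction, as in [2, Lemma 13], stated uniformly in $D$. Short proofs are in the Appendix.

**Proposition 4.** *Let $2\le D\le q$.*

*(a) If $E$ has genus one and weight $D$, then $s(q;E)\ge2^{\lfloor\log q/\log(D+1)\rfloor}$.*

*(b) Some subset of $[0,q-1]$ of size at least $q\exp(-O(\sqrt{\log D\log q}))$ contains no non-constant solution modulo $q$ to any convex equation of weight at most $D$.*

Combining part (a) with Corollary 2 determines $\log s(q;E_k)$ almost exactly.

**Theorem 5.** *Let $q\ge N_0$ and $(\log q)^4\le k\le q^{1/3}$, and put $n=\log q/\log k$. Then*

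$$c_1n\le\log s(q;E_k)\le c_2\,n\log\log(20n),$$

*where $c_1,c_2>0$ are absolute constants.*

For example, take a proper array code of column-weight $r=2k+1$, where $k=\lceil(\log q)^4\rceil$. By Proposition 4(b), all of its convex cycle-governing equations can be avoided while retaining $q^{1-o(1)}$ block-columns. Avoiding the single equation $E_k$ leaves only $q^{o(1)}$ block-columns. Corollary 3 shows that $s(q;E_k)$ already falls below the Behrend-type bound for the same weight when $k=\lceil(\log q)^{2+\delta}\rceil$, for any fixed $0<\delta<2$.

## IV. The Existence of Centers

### A. Lattice polytopes

For a finite non-empty set $B$ of integer vectors, let $L(B)$ be the lattice generated by $B-B$. Let $\dim B$ be the rank of $L(B)$. If $\dim B=d$, we put

$$V(B)=d!\,\operatorname{vol}(\operatorname{conv}B),$$

with volume normalized so that $L(B)$ has determinant one. This is a positive integer, taken to be 1 when $d=0$.

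We say that $B\subset\mathbb Z^d$ is in *standard position* if $L(B)=\mathbb Z^d$. Any $B$ can be put in standard position by identifying $b+L(B)$, for some $b\in B$, with $\mathbb Z^d$.

We need four facts, which are proved in the Appendix. The last is a consequence of the theorem of Reis and Rothvoss.

**Lemma 6.** *There is an absolute constant $C_0\ge1$ for which the following holds. Let $B\subset\mathbb Z^d$ be in standard position, with $d\ge1$, and let $K=\operatorname{conv}B$.*

*(a) If $\emptyset\ne B'\subset B$, then $V(B')\le V(B)$. If also $\dim B'=d$ and $L(B')\ne\mathbb Z^d$, then $V(B')\le V(B)/2$.*

*(b) For each positive integer $h$, the polytope $hK$ contains at most $h^dV(B)+d$ lattice points.*

*(c) If the values of a linear functional $u$ on $K$ fill an interval of length $\omega>0$, then any slab $\{a\le u\le a+w\}$ contains at most a fraction $dw/\omega$ of the volume of $K$.*

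*(d) If some translate of $\frac12K$ contains no lattice point, then, for some $1\le j\le d$, the set $B$ can be partitioned into at most $(3C_0\log^3(2d))^j$ parts of dimension at most $d-j$.*

### B. An extremal lifting

We prove Theorem 1 with $C=4C_0$. Define

$$\sigma=\log\big(4C_0\log^3(20n)\big),\qquad\kappa=\frac{8\sigma}{\log k},\qquad\varepsilon=\frac\kappa2,$$

$$m=\lceil\log k\,\log N\rceil,\qquad J=\left\lfloor\frac{k}{4(m+1)}\right\rfloor .$$

We have $\sigma>4$ and $\sigma=O(\log\log\log N)$. Since $k\ge(\log N)^4$, we may assume, by taking $N_0$ large, that

$$\kappa\le1,\qquad J\ge k^{2/3}. \tag{2}$$

The hypothesis of the theorem is $|A|>e^{9\sigma n}$. By discarding elements, we may also assume that $|A|\le e^{10\sigma n}$.

**Definition 2.** A *lifting* of $A$ is a finite non-empty set $B\subset\mathbb Z^d$, for any $d\ge0$, together with an affine map $\pi:\mathbb Z^d\to\mathbb Z$ that is injective on $B$ and satisfies $\pi(B)\subset A$. Its *potential* is

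$$\Psi(B)=\log|B|-\kappa\log V(B)-\sigma\dim B .$$

Non-empty subsets of liftings are liftings. Putting a lifting in standard position does not change its potential. Moreover, $\pi$ maps a $k$-center of $B$ to a $k$-center of $A$, so it is enough to find a center of some lifting.

The set $A$ is a lifting of itself, with $\dim A=1$ and $V(A)\le N$. Since $\kappa\log N=8\sigma n$ and $n\ge1$,

$$\Psi(A)>9\sigma n-8\sigma n-\sigma\ge0 .$$

The potential takes only finitely many non-negative values. We can therefore fix a lifting $B\subset\mathbb Z^d$, in standard position, whose potential is as large as possible. Write $K=\operatorname{conv}B$ and $V=V(B)$. From $\Psi(B)>0$ and $|B|\le e^{10\sigma n}$, we obtain

$$1\le d<10n,\qquad V<N^{5/4},\qquad k^dV<N^{45/4}. \tag{3}$$

In particular, $d\le10\log N\le10k^{1/4}$. Together with (2), this gives, for large $N_0$,

$$\frac{J}{2(d+1)}\ge k^{1/4},\qquad\frac{4d^2}{J}\le\frac16. \tag{4}$$

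The first consequence of maximality is that $B$ is well spread in $K$.

**Lemma 7.** *Let $B'$ be a non-empty subset of $B$.*

*(a) If $\dim B'\le d-j$, then $|B'|\le e^{-\sigma j}|B|$.*

*(b) If $|B'|>(1-\varepsilon)|B|$, then $L(B')=\mathbb Z^d$ and $\operatorname{vol}(\operatorname{conv}B')>\frac12\operatorname{vol}K$.*

*Proof.* Part (a) follows from $\Psi(B')\le\Psi(B)$ and $V(B')\le V$.

In part (b), we have $|B'|>|B|/2$, so $\dim B'=d$ by part (a). Suppose that $V(B')\le V/2$. Since $1-\kappa/2\ge2^{-\kappa}$ for $0\le\kappa\le1$, we would have

$$\Psi(B')>\Psi(B)+\log(1-\kappa/2)+\kappa\log2\ge\Psi(B),$$

which is impossible. Hence $V(B')>V/2$. Lemma 6(a) now gives $L(B')=\mathbb Z^d$, and the bound on the volume follows. ∎

Call $\theta\in\mathbb R^d/\mathbb Z^d$ *concentrated* if, for some real $c$, more than $(1-\varepsilon)|B|$ points $x\in B$ satisfy $\|\theta\cdot x-c\|\le1/J$. The second consequence of maximality is that such a frequency is almost trivial on a large dilate of $K-K$.

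**Lemma 8.** *If $\theta$ is concentrated, then $\|\theta\cdot z\|\le1/6$ for every $z\in\mathbb Z^d\cap d(K-K)$.*

*Proof.* Represent $\theta$ by a vector in $\mathbb R^d$. Let $B'$ be the set of points in the definition of concentration. For each $x\in B'$, choose an integer $\nu(x)$ with $|\theta\cdot x-c-\nu(x)|\le1/J$. The set

$$\widetilde B=\{(x,\nu(x)):x\in B'\}\subset\mathbb Z^{d+1}$$

is a lifting of $A$, by means of the map $(x,\nu)\mapsto\pi(x)$. Its convex hull lies in the region

$$\{(x,\nu):x\in K,\ |\theta\cdot x-c-\nu|\le1/J\},$$

which has volume $(2/J)\operatorname{vol}K$.

Suppose that $\dim\widetilde B=d+1$. Then $V(\widetilde B)\le2(d+1)V/J$. By (4) and $|\widetilde B|\ge|B|/2$,

$$\Psi(\widetilde B)\ge\Psi(B)-\log2+\frac\kappa4\log k-\sigma=\Psi(B)-\log2+\sigma>\Psi(B),$$

a contradiction. So $\widetilde B$ lies in a hyperplane.

By Lemma 7(b), $L(B')=\mathbb Z^d$. In particular, $B'$ affinely spans $\mathbb R^d$, so the hyperplane is the graph of an affine function. Thus $\nu(x)=\zeta\cdot x+\nu_0$ on $B'$. The functional $\zeta$ takes integer values on $B'-B'$, which generates $\mathbb Z^d$. Hence $\zeta\in\mathbb Z^d$.

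Put $u=\theta-\zeta$, and let $\omega$ be the length of the interval $\{u\cdot x:x\in K\}$. On $\operatorname{conv}B'$, the values of $u$ lie in an interval of length $2/J$. Lemmas 6(c) and 7(b) therefore give $\omega\le4d/J$. For $z\in\mathbb Z^d\cap d(K-K)$, we conclude from (4) that

$$\|\theta\cdot z\|\le|u\cdot z|\le d\omega\le\frac{4d^2}J\le\frac16 .$$

∎

### C. Representing lattice points

We next show that a short progression generated by differences of $B$ contains every lattice point of $d(K-K)$.

**Lemma 9.** *There are points $x_i,x_i'\in B$, for $0\le i\le m$, with $x_0\ne x_0'$, such that every $z\in\mathbb Z^d\cap d(K-K)$ can be written as*

$$z=\sum_{i=0}^mj_i(x_i-x_i'),\qquad j_i\in\mathbb Z,\quad|j_i|<J .$$

*Proof.* Define

$$\varphi(t)=\Big|\frac1J\sum_{j=0}^{J-1}e^{2\pi ijt}\Big|^2 .$$

Then $0\le\varphi\le1$, and $\varphi(t)\le(2J\|t\|)^{-2}\le1/4$ whenever $\|t\|\ge1/J$.

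Fix distinct points $x_0,x_0'\in B$, and choose the remaining $2m$ points independently and uniformly from $B$. Put $v_i=x_i-x_i'$ and

$$\Phi(\theta)=\prod_{i=0}^m\varphi(\theta\cdot v_i).$$

Let $\mathcal U$ be the set of frequencies that are not concentrated. If $\theta\in\mathcal U$, then for each $x'\in B$, at least $\varepsilon|B|$ points $x\in B$ satisfy $\|\theta\cdot(x-x')\|>1/J$. Since $3\varepsilon/4\ge12/\log k$, it follows that

$$\mathbb E\,\Phi(\theta)\le(1-3\varepsilon/4)^m\le N^{-12}.$$

We can thus fix the points in such a way that

$$\int_{\mathcal U}\Phi(\theta)\,d\theta\le N^{-12}. \tag{5}$$

Let $S=\sum_{i=0}^m j_iv_i$, where the $j_i$ are independent and uniform in $\{0,\dots,J-1\}$. Let $S'$ be an independent copy of $S$. By Fourier inversion,

$$F(z):=\Pr(S-S'=z)=\int_{\mathbb R^d/\mathbb Z^d}\Phi(\theta)\cos(2\pi\theta\cdot z)\,d\theta .$$

It suffices to show that $F(z)>0$ for the stated points $z$.

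The point $S+(J-1)\sum_ix_i'$ always lies in $(m+1)(J-1)K$. By Lemma 6(b) and (3), the variable $S$ takes at most $(k/4)^dV+d\le k^dV<N^{45/4}$ values. The Cauchy–Schwarz inequality then gives

$$F(0)=\sum_y\Pr(S=y)^2\ge N^{-45/4}\ge4N^{-12}.$$

Now let $z\in\mathbb Z^d\cap d(K-K)$. By Lemma 8, $\cos(2\pi\theta\cdot z)\ge1/2$ for every $\theta\notin\mathcal U$. Using $\Phi\ge0$ and (5), we obtain

$$F(z)\ge\frac12F(0)-\frac32\int_{\mathcal U}\Phi(\theta)\,d\theta\ge\frac12N^{-12}>0 .$$

∎

Let $\bar x\in K$ be the average of the $2(m+1)$ points of Lemma 9. The progression of that lemma allows us to correct the error made in rounding a convex combination.

**Lemma 10.** *Every lattice point in $\frac12\bar x+\frac12K$ is a $k$-center of $B$.*

*Proof.* Let $t=\frac12(\bar x+p)$ be a lattice point, with $p\in K$, and let $M\ge k$. Put $W=2(m+1)J$, so that $W\le k/2\le M/2$. Then

$$Mt-W\bar x=(M/2-W)\bar x+(M/2)p\in(M-W)K .$$

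By Carathéodory's theorem, there are $a_0,\dots,a_d\in B$ and real numbers $\beta_l\ge0$ such that

$$Mt-W\bar x=\sum_{l=0}^d\beta_la_l,\qquad\sum_{l=0}^d\beta_l=M-W .$$

Round each $\beta_l$ up or down to an integer $b_l\ge0$, keeping the sum equal to $M-W$. The resulting error is

$$z=Mt-W\bar x-\sum_{l=0}^db_la_l=\sum_{l=1}^d(\beta_l-b_l)(a_l-a_0).$$

The first expression shows that $z\in\mathbb Z^d$, because $W\bar x=J\sum_i(x_i+x_i')$. The second shows that $z\in d(K-K)$. Writing $z$ as in Lemma 9, we get

$$Mt=\sum_{i=0}^m\big((J+j_i)x_i+(J-j_i)x_i'\big)+\sum_{l=0}^db_la_l .$$

The coefficients are non-negative integers with sum $M$. The distinct points $x_0$ and $x_0'$ both have positive coefficients, so the summands are not all equal. ∎

We can now complete the argument.

*Proof of Theorem 1.* By Lemma 10, it is enough to show that $\frac12\bar x+\frac12K$ contains a lattice point. Suppose that it does not. Lemma 6(d) then partitions $B$ into at most $(3C_0\log^3(2d))^j$ parts of dimension at most $d-j$, for some $j\ge1$. By Lemma 7(a), each part has at most $e^{-\sigma j}|B|$ points. Since $2d<20n$ by (3),

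$$|B|\le\left(\frac{3C_0\log^3(2d)}{4C_0\log^3(20n)}\right)^{j}|B|<|B|,$$

a contradiction. Hence $B$ has a $k$-center, and so does $A$. ∎

## V. Conclusion

We have shown that, for equations of polylogarithmic length, the convexity hypothesis in Behrend-type bounds cannot be replaced by the hypothesis of genus one. Convex equations admit solution-free sets of size $q^{1-o(1)}$, whereas the binary digit construction is close to optimal for $E_k$. These are asymptotic statements, and the constants are too large to guide the design of codes of practical length.

Two questions remain. The first is whether the factor $\log\log(20n)$ in Theorem 5 can be removed. It enters only through Lemma 6(d).

The second is Ruzsa's question for a fixed equation. For large fixed $k$, Theorem 1 shows that a subset of $[1,N]$ avoiding $E_k$ has fewer than $\sqrt N$ elements throughout the range $k\le N\le\exp(k^{1/4})$. Our argument gives no power saving beyond this range, since it needs more than $\log N$ summands in Lemma 9 and $d+1$ points in Lemma 10. A positive answer to Ruzsa's question would therefore require constructions that take effect only at lengths exponential in a power of $k$.

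## Appendix

We give the proofs of Proposition 4 and Lemma 6.

*Proof of Proposition 4.* (a) Put $\ell=\lfloor\log q/\log(D+1)\rfloor$. Take the $2^\ell$ integers with at most $\ell$ digits in base $D+1$, each digit being 0 or 1. Write $E$ with positive coefficients on both sides. Evaluating either side produces no carries, and gives a number less than $q$. A solution modulo $q$ is therefore a solution in every digit. In a given digit, the variables equal to 1 have coefficients summing to zero. Since $E$ has genus one, these are either all of the variables or none of them. Hence the solution is constant.

(b) Put $\ell=\lceil\sqrt{\log q/\log D}\,\rceil$ and $Q=\lfloor q^{1/\ell}/D\rfloor$. We find a set of size at least

$$\frac{q}{\ell\,(2D)^\ell q^{2/\ell}}=q\exp\big(-O(\sqrt{\log D\log q})\big).$$

If $Q=0$, this quantity is less than 1 and there is nothing to prove. Otherwise, consider the $Q^\ell$ integers with at most $\ell$ digits in base $DQ$, each digit being less than $Q$. At least $Q^{\ell-2}/\ell$ of them have digit vectors of the same Euclidean length. This is at least the stated size, because $q^{1/\ell}/(2D)\le Q\le q^{1/\ell}$.

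As in part (a), a solution modulo $q$ to a convex equation of weight at most $D$ holds digit by digit. It expresses a point of a sphere as a convex combination, with positive weights, of points of the same sphere. So it is constant. ∎

*Proof of Lemma 6.* (a) For a non-empty set $X\subset B$, define $V^*(X)$ in the same way as $V(X)$, but normalize volume by the lattice $\mathbb Z^d\cap\operatorname{span}(X-X)$. Then $V(X)=V^*(X)/I$, where $I$ is the index of $L(X)$ in that lattice.

Adding to $X$ a point of its affine hull does not decrease $V^*$. Adding a lattice point outside the affine hull produces a pyramid, and multiplies $V^*$ by the lattice height of the apex, which is a positive integer. Hence $V^*(B')\le V^*(B)=V(B)$. Both assertions follow, since $I\ge2$ in the second case.

(b) Blichfeldt's inequality [16] states that a $d$-dimensional polytope with vertices in $\mathbb Z^d$ and volume $v$ contains at most $d!\,v+d$ lattice points. We apply it to $hK$.

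(c) Scale $u$ to have unit length. Suppose that a section of $K$ orthogonal to $u$ has $(d-1)$-dimensional volume $S$. Join this section to points of $K$ at which $u$ is largest and smallest. The resulting cones show that $\operatorname{vol}K\ge S\omega/d$. Integrating the bound $S\le d\operatorname{vol}(K)/\omega$ across the slab proves the claim.

(d) Let $\mu=\min\{\rho>0:\mathbb Z^d+\rho K=\mathbb R^d\}$ be the covering radius of $K$. If $\mu\le1/2$, then every translate of $\frac12K$ contains a lattice point. So $\mu>1/2$.

The main theorem of Reis and Rothvoss [15] states that there is an absolute constant $C_0$, which we may take to be at least 1, with the following property. For every convex body $K\subset\mathbb R^d$ with covering radius $\mu$, there is an orthogonal projection $\Pi$ onto a subspace of some dimension $j\ge1$ such that $\Lambda=\Pi\mathbb Z^d$ is a lattice and

$$\frac{\operatorname{vol}_j(\Pi K)}{\det\Lambda}\le\left(\frac{C_0\log^3(2d)}{\mu}\right)^j .$$

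The translates of $\mu\,\Pi K$ by $\Lambda$ cover the subspace, so $\mu\,\Pi K$ contains a measurable fundamental domain $\mathcal F$ for $\Lambda$. The sets $y+\mathcal F$, for $y\in\Lambda\cap\Pi K$, are disjoint and lie in $(1+\mu)\Pi K$. Comparing volumes gives

$$|\Lambda\cap\Pi K|\le\left(\frac{1+\mu}{\mu}\,C_0\log^3(2d)\right)^j\le\big(3C_0\log^3(2d)\big)^j .$$

The non-empty fibers of $\Pi$ on $B$ form the required partition. ∎
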